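\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\esc}{\mathsf e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\title[The Speed of Cookie Random Walks]{Analyticity and Transcendence of the Speed of Cookie Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider random walks on the integers whose steps from each site are governed by a finite-state Markov chain at that site. This class contains the classical $M$-cookie walk and the ``have your cookie and eat it'' walk, whose speed was recently shown to be $4p-3$. We prove that throughout the class the speed and the escape probability are real-analytic in the parameters, and that they continue analytically through the phase transitions at which they vanish. We then show that elementary formulas cannot exist in general. For three cookies of strength $p$ we express both quantities in closed form through the Gamma and digamma functions, and deduce that neither satisfies an algebraic differential equation in $p$. For every $M\ge3$, the same holds for the speed along almost every line of cookie strengths. The main tool is a Fredholm theory for critical branching processes with migration.
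\end{abstract}

\maketitle

\section{Introduction}

A \emph{cookie random walk} on $\Z$ chooses each step according to what it did on its earlier visits to the current site \cite{BW03,Zer05}. In the classical $M$-cookie walk, the $j$-th departure from a site is to the right with probability $p_j\in(0,1)$ for $j\le M$, and later departures are unbiased. In Pinsky's ``have your cookie and eat it'' (HYC) walk \cite{Pin10}, a site keeps its bias $p$ until the walk first steps left from it. Carper \cite{Car26} recently proved that the HYC walk has speed $4p-3$ for $p\ge3/4$ and escape probability $(3p-2)/(2p-1)$ for $p>2/3$. This raises two questions. Are such formulas the rule or the exception? And when there is no such formula, is the speed at least smooth in the parameters?

We work in the following setting. A \emph{stack} consists of a finite set of states, a probability vector $\eta$ on it, and nonnegative matrices $A,B$ such that $K=A+B$ is stochastic. The sites start in independent states with law $\eta$, and the walk $X_n$ starts at $0$. From a site in state $i$, the walk steps right and leaves the site in state $j$ with probability $A(i,j)$. It steps left and leaves the site in state $j$ with probability $B(i,j)$. We always assume:
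\begin{itemize}
\item no row of $A$ or of $B$ is zero;
\item $K$ has exactly one closed class $\cR$, and $A$ and $B$ have the same zero entries in the rows of $\cR$;
\item the stack is \emph{critical}: $\rho A\one=1/2$, where $\rho$ is the stationary law of $K$.
\end{itemize}
The critical Markovian cookie stacks of Kosygina and Peterson \cite{KP17}, including periodic ones, are the case $A=\operatorname{diag}(p)K$, $B=\operatorname{diag}(1-p)K$. The HYC walk is a stack with two states. Every elliptic i.i.d.\ environment with boundedly many cookies is also included under its averaged law, by letting the state record the first $M$ departures.

Let $T_x$ be the hitting time of $x$, let $\esc=P(T_{-1}=\infty)$ be the escape probability, and let $v=\lim X_n/n$ be the speed. If a site is visited indefinitely, let $\ell_k$ be the number of left steps from it before the $(k+1)$-st right step. Set
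\begin{equation}\label{delta}
\delta=1-2\,\frac{\lim_k (E[\ell_k]-k)}{\lim_k \Var(\ell_k)/k}.
\end{equation}
For $M$ cookies $\delta=\sum_j(2p_j-1)$, and for the HYC walk $\delta=(2p-1)/(1-p)$.

\subsection{Known results and our contributions}
The phase diagram is due to \cite{Zer05,BS08,KZ08,Pin10,KP17}.

\begin{theorem}[Phase diagram]
For the $M$-cookie walk, the HYC walk and the critical stacks of \cite{KP17}, the walk is transient to the right if and only if $\delta>1$, and $v>0$ if and only if $\delta>2$.
\end{theorem}

Much less is known about $v$ as a function. For $M$ positive cookies, Basdevant and Singh \cite{BS08} proved that $v$ is continuous and has a positive one-sided derivative at $\delta=2$. They described its explicit calculation as a challenging problem. Madden et al.\ \cite{MKL19} gave close upper and lower bounds for $M=3$. They asked whether $v$ is differentiable on $\{\delta>2\}$, noting that this was open even for three equal cookies. In dimensions $d\ge2$, Pham \cite{Pha15} proved smoothness for the once-excited walk. His argument uses moments of all orders of the regeneration times, which are not available in one dimension.

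Our first theorem answers the differentiability question for all stacks.

\begin{theorem}[Analyticity]\label{thm analytic}
Let $(\eta,A,B)$ be a family of stacks depending real-analytically on a parameter in an open set $\Theta\subset\R^m$, with the zero entries of $A+B$ in fixed positions. Then $\delta$ is real-analytic on $\Theta$, and there are real-analytic functions $\Psi$ and $\Phi$ on a neighborhood of $\{\delta\ge1\}$ such that
\[
\esc=(\delta-1)\Psi\quad\text{if }\delta>1,\qquad\qquad v=\frac{\delta-2}{\Phi}\quad\text{if }\delta>2 .
\]
Moreover, $\Psi>0$ on the closure of $\{\delta>1\}$ and $\Phi>0$ on the closure of $\{\delta>2\}$.
\end{theorem}

Thus both quantities vanish exactly linearly at their thresholds, and neither has any further singularity. For instance, the fluctuations of the walk change from stable to Gaussian at $\delta=4$ \cite{KP17}, but the speed is analytic there.

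Three is the smallest number of cookies that can produce a positive speed. For this case we obtain the counterpart of Carper's formulas. Let $\psi=\Gamma'/\Gamma$.

\begin{theorem}[Three cookies]\label{thm three}
Let $M=3$ and $p_1=p_2=p_3=p$. Put $a=2p-1$, $q=1-p$ and
\[
U=-\frac{\cos\pi p}{2\pi}\,\frac{\Gamma(p-\frac12)^3}{\Gamma(3p-\frac32)},\qquad
W=\frac{\sin\pi p}{2\pi}\,\frac{\Gamma(p)^3}{\Gamma(3p-1)},\qquad H=\psi(a)-\psi(1).
\]
For $2/3<p<1$,
\begin{equation}\label{esc3}
\esc(p)=\frac{3a-1}{a}\cdot\frac{aU/2-W-q(3p-1)/p^2}{p(3p-2)U-3q^2H-3aq/p},
\end{equation}
where the quotient is extended by continuity should its denominator vanish. For $5/6<p<1$,
\begin{equation}\label{speed3}
v(p)=\frac{6p-5}{(2p-1)\bigl(12p-9-2p(3p-2)\,\esc(p)\bigr)} .
\end{equation}
\end{theorem}

For example, $\esc(0.9)\approx0.8840$ and $v(0.9)\approx0.7287$. The bounds of \cite{MKL19} give $0.879<\esc(0.9)<0.886$.

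A function $y(t)$ is \emph{differentially algebraic} if $Q(t,y,y',\dots,y^{(n)})=0$ for some nonzero complex polynomial $Q$, and \emph{hypertranscendental} otherwise. Differentially algebraic functions form a field. They include the algebraic functions, the elementary functions, and all solutions of linear differential equations with polynomial coefficients. None of these can describe the speed.

\begin{theorem}[Transcendence]\label{thm trans}
For three cookies of strength $p$, the function $\esc(p)$ is hypertranscendental on every subinterval of $(2/3,1)$, and $v(p)$ is hypertranscendental on every subinterval of $(5/6,1)$.
\end{theorem}

\begin{corollary}\label{cor generic}
Let $M\ge3$. For Lebesgue almost every $\vec p\in(0,1)^M$ with $\delta>2$ and almost every $\vec u\in\R^M$, the function $t\mapsto v(\vec p+t\vec u)$ is hypertranscendental near $t=0$.
\end{corollary}

The corollary does not cover the particular line $p_1=\dots=p_M$ when $M\ge4$, and we leave that case open.

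\subsection{Overview of the paper}
Section 2 recalls how $\esc$ and $v$ are read off from the stationary distribution of a branching process. Section 3 states that this distribution is analytic for a general class of critical branching processes with migration, and Section 4 proves it. Because these processes are critical, the usual spectral gap argument is unavailable. The same difficulty arises in linear response for intermittent maps \cite{BT16,Kor16}. We show instead that the identity minus the transition operator is Fredholm between two \emph{different} spaces of holomorphic functions. Section 5 deduces Theorem \ref{thm analytic}. Section 6 proves Theorems \ref{thm three} and \ref{thm trans} and Corollary \ref{cor generic}, using a form of H\"older's theorem proved in the appendix.

The functional equation for the $M$-cookie walk, and the method of summing it along an orbit, come from \cite{BS08}. The method is carried over to general offspring laws in \cite{Car26}.

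\section{Reduction to branching processes}
The reduction is standard \cite{KKS75,BS08,KP17,Car26}, and we recall it briefly. Let $V_n$ be the Markov chain on $\{0,1,2,\dots\}$ with transition matrix $P(k,j)=P(\ell_k=j)$. All entries are positive, because no row of $A$ or $B$ is zero. Summing over the left steps between consecutive right steps gives
\begin{equation}\label{phi}
\phi_k(s):=\sum_jP(k,j)s^j=\eta\,N(s)^{k+1}\one,\qquad N(s)=(I-sB)^{-1}A .
\end{equation}

\begin{lemma}\label{lem reduction}
If $V_n$ has a stationary distribution $\mu$, with mean $\bar\mu\le\infty$, then $\esc=\mu(0)$ and $X_n/n\to(1+2\bar\mu)^{-1}$ a.s.
\end{lemma}

\begin{proof}
Sample in advance the infinite sequence of departures from each site. These sequences are i.i.d. Put $D^n_n=0$. For $x<n$, let $D^n_x$ be the number of left departures from $x$ before the $(D^n_{x+1}+\one_{\{x\ge0\}})$-th right departure. Then $(D^n_n,\dots,D^n_0)$ is the chain $V$ started at $0$. On the negative sites, $D^n_x$ is dominated by a copy of $V$ and is absorbed at $0$, so $\sum_xD^n_x<\infty$. By induction on time, the walk takes at most $D^n_x$ left steps from $x$ before $T_n$. Hence $T_n<\infty$, and counting edge crossings gives $T_n=n+2\sum_xD^n_x$.

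For $x\ge0$, as $n\to\infty$, the variables $D^n_x$ increase to a stationary ergodic sequence $D_x$ with marginal $\mu$. Thus $\esc=P(D_0=0)=\mu(0)$, and the negative sites contribute $O(1)$ to $T_n$. For $0\le x\le n-k$ we have $D^{x+k}_x\le D^n_x\le D_x$. The ergodic theorem, followed by $k\to\infty$, gives $T_n/n\to1+2\bar\mu$. This implies the claim for $X_n/n$; see \cite[Lemma 2.1.17]{Zei04}.
\end{proof}

\section{Critical branching processes with migration}
Let $P(k,j)$ now be any irreducible stochastic matrix on $\{0,1,2,\dots\}$ depending on a parameter $\zeta\in\Theta\subset\R^m$. Write $\phi_k(s)=\sum_jP(k,j)s^j$, and fix an integer $d\ge1$.

\medskip
\noindent\textbf{Assumption A.} For every $|s_0|\le1$ and $\zeta_0\in\Theta$, there is a complex neighborhood of $(s_0,\zeta_0)$ to which all $\phi_k$ extend jointly holomorphically. On it the following hold, for some $C<\infty$ and $r<1$.
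\begin{itemize}
\item If $s_0^d\ne1$, then $|\phi_k(s)|\le Cr^k$.
\item If $s_0=\omega$ with $\omega^d=1$, then
\[
\phi_k(s)=c_\omega(s)\bigl(\bar\omega\lambda(\bar\omega s)\bigr)^k+\varepsilon_k(s),\qquad|\varepsilon_k(s)|\le Cr^k .
\]
\end{itemize}
Here $c_\omega$ and $\lambda$ are jointly holomorphic, and $c_1(1)=\lambda(1)=\lambda'(1)=1$. For real $\zeta$ we require $\lambda''(1)>0$, and $|c_\omega(\omega)|<1$ when $\omega\ne1$.
\medskip

One should think of $\lambda$ as a critical offspring law, of $c_1$ as the net migration, and of $\varepsilon_k$ as a boundary correction. For the process in \cite{Car26}, the correction $\varepsilon_k$ is a multiple of $p^k$. The roots $\omega\ne1$ are needed only for periodic stacks. Define
\[
b=\lambda''(1)/2,\qquad\gamma=-c_1'(1)/b .
\]
Differentiating $\phi_k$ at $s=1$ shows that a step from $k$ has mean $k-\gamma b+o(1)$, variance $2bk+O(1)$ and third cumulant $O(k)$.

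\begin{theorem}\label{thm branching}
Under Assumption A, a stationary distribution $\mu$ exists if and only if $\gamma>0$, and its mean $\bar\mu$ is finite if and only if $\gamma>1$. There are real-analytic functions $\Psi_0,\Psi_1,\dots$ and $\Xi$ on a neighborhood of $\{\gamma\ge0\}$ such that
\[
\mu(k)=\gamma\Psi_k\quad\text{if }\gamma>0,\qquad\qquad\bar\mu=\frac{\Xi}{\gamma-1}\quad\text{if }\gamma>1 .
\]
Each $\Psi_k$ is positive on the closure of $\{\gamma>0\}$, and $\Xi$ is positive on the closure of $\{\gamma>1\}$.
\end{theorem}

\section{Proofs of the main results for the branching process}
We use the coordinate $x=1/(1-s)$, which maps the unit disc onto $\HH=\{\re x>1/2\}$. From here on, functions of $s$ are written as functions of $x$, and a prime means $d/dx$. In this coordinate the map $\lambda$ becomes a map $\Lambda$, and we write $c$ for $c_1$. Both are holomorphic for large $|x|$, and
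\begin{equation}\label{Lambda}
\Lambda(x)=x+b+O(x^{-1}),\qquad c(x)=1+\gamma b/x+c_{(2)}/x^2+O(x^{-3})
\end{equation}
for some coefficient $c_{(2)}$. In particular, $\Lambda$ maps the distant part of $\HH$ into $\HH$, also for complex $\zeta$ near $\zeta_0$.

If $F$ is the generating function of a bounded sequence $f$, put $\cP F=\sum_kf(k)\phi_k$. Then $F=\cP F$ means that $fP=f$. For large $x\in\HH$,
\begin{equation}\label{local}
\cP F=c\cdot(F\circ\Lambda)+\cK F,\qquad \cK F=\sum_kf(k)\varepsilon_k=\frac{\kappa(F)}{x}+\frac{\kappa_2(F)}{x^2}+\cdots .
\end{equation}
Here $\varepsilon_k$ is the remainder at $\omega=1$. The function $\cK F$ is holomorphic in a full neighborhood of $x=\infty$. It has no constant term because $\phi_k=1$ at $s=1$.

\subsection{Summation along an orbit}
Fix a real $\zeta$. Take $x_0$ large and real, and put $x_{n+1}=\Lambda(x_n)$ and $\Pi_n=\prod_{i<n}c(x_i)$. By \eqref{Lambda}, $x_n=bn+O(\log n)$ and $\Pi_n\sim C_0n^\gamma$ with $C_0>0$.

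Let $G$ be the generating function of a stationary distribution, and let $R$ be $G$ minus a polynomial in $1/x$. By \eqref{local}, the function $g=R-c\cdot(R\circ\Lambda)$ is holomorphic at $\infty$. Telescoping gives
\begin{equation}\label{orbit}
\Pi_nR(x_n)=R(x_0)-\sum_{i<n}\Pi_i\,g(x_i).
\end{equation}
The next lemma follows an argument of \cite{BS08}.

\begin{lemma}\label{lem moments}
If $j\in\{0,1\}$ and $\gamma\le j$, there is no stationary distribution with finite $j$-th moment.
\end{lemma}

\begin{proof}
Suppose $\mu$ is stationary and has a finite moment of integer order $l\ge\gamma$, with $l\ge0$. We claim that the moment of order $l+1$ is finite.

Let $R$ be $G$ minus its Taylor polynomial of degree $l$ in $1/x$, so that $R=o(x^{-l})$. The left side of \eqref{orbit} tends to $0$. Hence $\Pi_nR(x_n)=\sum_{i\ge n}\Pi_ig(x_i)$, and this series converges. If $g\equiv0$, then $R(x_n)=0$. Otherwise $g$ vanishes at $\infty$ to some integer order $k$. Convergence forces $k>\gamma+1$, and then $|R(x_n)|\asymp n^{1-k}$, so $k-1\ge l+1$. In both cases $R(x_n)=O(x_n^{-l-1})$. By Taylor's formula, $x^{l+1}|R(x)|$ increases to $\sum_k\mu(k)\binom{k}{l+1}$ as $x\to\infty$. This proves the claim.

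So under the hypothesis of the lemma, a stationary $\mu$ with finite $j$-th moment has a finite third moment. On the other hand,
\[
\sum_iP(k,i)\,i^3=k^3+3b(2-\gamma)k^2+O(k),
\]
which exceeds $k^3$ for all $k$ beyond some $k_0$. Then $\varphi(k)=(k^3-k_0^3)^+$ satisfies $P\varphi\ge\varphi$, strictly for $k>k_0$. This contradicts $\mu P\varphi=\mu\varphi<\infty$.
\end{proof}

\subsection{A model operator}
For $\nu\in\R$, let $\cX_\nu$ and $\cY_\nu$ be the Banach spaces of holomorphic functions on $\HH$ with norms
\[
\|F\|_{\cX_\nu}=\sup_{\HH}\bigl(|x|^{-\nu}|F|+|x|^{1-\nu}|F'|\bigr),\qquad
\|g\|_{\cY_\nu}=\sup_{\HH}|x|^{1-\nu}\bigl(|g|+|g'|\bigr).
\]
Fix a real $\zeta_0$. With $b$ and $\gamma$ evaluated at $\zeta_0$, define
\[
LF(x)=F(x)-(1+b/x)^\gamma F(x+b).
\]

\begin{lemma}\label{lem model}
If $\nu+\gamma\ne0$, then $L$ is a bounded map of $\cX_\nu$ onto $\cY_\nu$. Every holomorphic solution of $LF=0$ on $\HH$ with polynomial growth is a multiple of $x^{-\gamma}$.
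\end{lemma}

\begin{proof}
Multiplication by $x^\gamma$ maps $\cX_\nu$ and $\cY_\nu$ isomorphically onto $\cX_{\nu+\gamma}$ and $\cY_{\nu+\gamma}$. It conjugates $L$ to $F\mapsto F-F(\cdot+b)$. So we may assume $\gamma=0$ and $\nu\ne0$. Boundedness is then immediate. A $b$-periodic holomorphic function on $\HH$ with polynomial growth extends to an entire function with polynomial growth, and is therefore constant.

For surjectivity we use N\"orlund's summation integral \cite{Nor24}. Any $g\in\cY_\nu$ has a primitive $J$ with $|J|\le C|x|^\nu$: integrate from $1$ if $\nu>0$, and from $+\infty$ if $\nu<0$. Put
\[
F(x)=g(x)-\frac1{2\pi i}\int_{\re z=b/2}J(x+z)\,\frac{\pi^2\,dz}{b^2\sin^2(\pi z/b)} .
\]
The kernel decays exponentially. Also $|x+z|/|x|$ lies between $(1+2|z|)^{-1}$ and $1+2|z|$. Hence $F\in\cX_\nu$. The kernel has period $b$ and principal part $(z-b)^{-2}$ at $z=b$. By the residue theorem,
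\[
F(x)-F(x+b)=g(x)-g(x+b)+J'(x+b)=g(x).\qedhere
\]
\end{proof}

\subsection{The Fredholm property}
Write $\cX=\cX_{1/2}$, $\cY=\cY_{1/2}$ and $\|F\|=\|F\|_{\cX}$.

\begin{lemma}\label{lem bounded}
On a complex neighborhood of $\zeta_0$, the map $\zeta\mapsto I-\cP$ is holomorphic with values in the bounded operators from $\cX$ to $\cY$. The functionals $\kappa,\kappa_2$ are bounded on $\cX$ and holomorphic in $\zeta$. At $\zeta_0$, the operator $E=I-\cP-L$ satisfies
\begin{equation}\label{E}
\|EF+\kappa(F)/x\|_{\cY_{-1/2}}\le C\|F\| .
\end{equation}
\end{lemma}

\begin{proof}
If $F\in\cX$, then $|F|\le\|F\|\,|1-s|^{-1/2}$, so its Taylor coefficients satisfy $|f(k)|\le C\|F\|$. This gives the statement about $\kappa$ and $\kappa_2$. Cover the closed disc by finitely many of the neighborhoods in Assumption A.

Near a point with $s_0^d\neq1$, the function $\cP F$ extends holomorphically and is bounded by $C\|F\|$. Near a root $\omega\ne1$, in the coordinate $s$,
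\begin{equation}\label{root}
\cP F(s)=c_\omega(s)\,F\bigl(\bar\omega\lambda(\bar\omega s)\bigr)+\sum_kf(k)\varepsilon_k(s).
\end{equation}
The argument of $F$ lies in the disc near $\bar\omega$, where $F$ and its derivative are bounded by $C\|F\|$. So $\cP F$ and $(\cP F)'$ are bounded by $C\|F\|$ on bounded parts of $\HH$.

For large $x\in\HH$, write
\[
F-\cP F=(F-F\circ\Lambda)+(1-c)\,F\circ\Lambda-\cK F .
\]
By \eqref{Lambda}, each term and its derivative are at most $C\|F\|\,|x|^{-1/2}$. All these bounds are uniform for complex $\zeta$ near $\zeta_0$. For fixed $F$ and $x$, the value $\cP F(x)$ is holomorphic in $\zeta$. Cauchy's formula in $\zeta$ then gives holomorphy in operator norm.

At $\zeta_0$, for large $x$,
\[
EF=\bigl((1+b/x)^\gamma-c\bigr)F(x+b)+c\,\bigl(F(x+b)-F(\Lambda(x))\bigr)-\cK F .
\]
The right side is holomorphic on the distant part of the larger half-plane $\re x>1/2-b/4$. There it equals $-\kappa(F)/x+O(\|F\|\,|x|^{-3/2})$, by \eqref{Lambda}. Cauchy's estimate gives the same bound for the derivative of the error on $\HH$. This proves \eqref{E}.
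\end{proof}

\begin{lemma}\label{lem fredholm}
If $\gamma\ge0$ at $\zeta_0$, then $I-\cP:\cX\to\cY$ is Fredholm of index $1$.
\end{lemma}

\begin{proof}
Let $L_t=L+tE$ for $0\le t\le1$. By Lemma \ref{lem model}, $L_0$ has index $1$, and $L_1=I-\cP$. The index is constant along a continuous path of semi-Fredholm operators \cite[Section IV.5]{Kat66}. So it suffices to show that each $L_t$ has finite-dimensional kernel and closed range.

This holds if every bounded sequence $F_n$ for which $L_tF_n$ converges has a convergent subsequence. By Montel's theorem, we may pass to a subsequence and subtract its locally uniform limit. We are thus reduced to the following claim: \emph{if $F_n$ is bounded in $\cX$, $F_n\to0$ locally uniformly, and $L_tF_n\to0$ in $\cY$, then $F_n\to0$ in $\cX$.}

Each Taylor coefficient of $F_n$ tends to $0$. By dominated convergence, $\kappa(F_n)\to0$. Likewise $\cP F_n\to0$ in $C^1$ on every compact subset of the closed disc containing no $d$-th root of unity. Also $(I-L)F_n\to0$ in $C^1$ on bounded parts of $\HH$, since it involves only $F_n(x+b)$. From
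\begin{equation}\label{Fn}
F_n=L_tF_n+(1-t)(I-L)F_n+t\,\cP F_n
\end{equation}
we see that $F_n\to0$ in $C^1$ on the same compact sets.

Next, let $Z_\epsilon$ be the part of the disc within distance $\epsilon$ of a root $\omega\ne1$. Choose $\epsilon$ so small that $s\mapsto\bar\omega\lambda(\bar\omega s)$ maps the points of $Z_\epsilon$ near $\omega$ into $Z_{2\epsilon}$, with $|c_\omega\,(d\lambda/ds)(\bar\omega s)|\le r_1<1$ there. On $Z_{2\epsilon}$ the $F_n$ are uniformly Lipschitz, so they tend to $0$ uniformly. On $Z_{2\epsilon}\setminus Z_\epsilon$ their derivatives also tend to $0$ uniformly. Differentiating \eqref{root} and \eqref{Fn}, we find that
\[
\sigma=\limsup_n\ \sup_{Z_\epsilon}|dF_n/ds|
\]
satisfies $\sigma\le r_1\sigma$. Hence $\sigma=0$.

It follows that $EF_n\to0$ in $C^1$ on every bounded part of $\HH$. Together with \eqref{E} and $\kappa(F_n)\to0$, this gives $EF_n\to0$ in $\cY$. Therefore $LF_n\to0$ in $\cY$. By Lemma \ref{lem model}, $F_n-\alpha_nx^{-\gamma}\to0$ in $\cX$ for some scalars $\alpha_n$. Pointwise convergence forces $\alpha_n\to0$, which proves the claim.
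\end{proof}

\begin{lemma}\label{lem regular}
Let $\zeta$ be real, and let $F\in\cX$ satisfy $F=\cP F$. If $\gamma>0$, the coefficients of $F$ are absolutely summable and have sum $-\kappa(F)/(\gamma b)$. If $\gamma=0$ and $\kappa(F)=0$, they are absolutely summable.
\end{lemma}

\begin{proof}
Put $F_\infty=-\kappa(F)/(\gamma b)$ in the first case and $F_\infty=0$ in the second. We have $LF=-EF$ and $L1=-\gamma b/x+O(x^{-2})$. So \eqref{E} gives $L(F-F_\infty)\in\cY_{-1/2}$.

Choose $\nu\in[-1/2,0)$ with $\nu\ne-\gamma$. By Lemma \ref{lem model}, $F-F_\infty\in\cX_\nu+\C x^{-\gamma}$. Hence $F'=O(|x|^{-1-\alpha})$ for some $\alpha>0$, that is, $dF/ds=O(|1-s|^{\alpha-1})$. So $dF/ds$ lies in the Hardy space $H^1$. Hardy's inequality states that $\sum_k|a_k|/(k+1)<\infty$ whenever $\sum_ka_ks^k\in H^1$. It gives $\sum_k|f(k)|<\infty$. If $\gamma>0$, then $F\to F_\infty$ as $s\to1$, which identifies the sum.
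\end{proof}

\begin{proof}[Proof of Theorem \ref{thm branching}]
The nonexistence statements are Lemma \ref{lem moments}. Suppose $\gamma\ge0$ at $\zeta_0$, and consider
\[
\cM:\cX\to\cY\oplus\C,\qquad\cM F=\bigl(F-\cP F,\ \kappa(F)\bigr).
\]
By Lemma \ref{lem fredholm}, $\cM$ has index $0$ at $\zeta_0$. We check that it is injective there. If $\cM F=0$, then $f$ is a summable invariant vector by Lemma \ref{lem regular}. By irreducibility, $f$ is zero or a multiple of a stationary distribution. If $\gamma=0$, there is no stationary distribution. If $\gamma>0$, then $f$ has sum $0$. In both cases $f=0$.

So $\cM$ is invertible at $\zeta_0$. By Lemma \ref{lem bounded}, $\cM^{-1}$ exists and is holomorphic near $\zeta_0$. Define
\[
F_*=\sum_k\Psi_ks^k=\cM^{-1}(0,-b),\qquad\Xi=\frac{c_{(2)}+\gamma\,\kappa_2(F_*)}{b}.
\]
These definitions do not depend on $\zeta_0$. They give real-analytic functions on a neighborhood of $\{\gamma\ge0\}$.

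If $\gamma>0$, Lemma \ref{lem regular} shows that $(\gamma\Psi_k)_k$ is a summable invariant vector with sum $1$. It is therefore the stationary distribution $\mu$. On the closure of $\{\gamma>0\}$, the vector $(\Psi_k)_k$ is nonnegative and invariant. It is nonzero because $\kappa(F_*)=-b$. By irreducibility it is positive.

Let $G=\gamma F_*$ with $\gamma>0$, and note that
\begin{equation}\label{kappa}
\kappa(G)=-\gamma b .
\end{equation}
Apply \eqref{orbit} to $R=G-1$. Here $g=c-1+\cK G=b\,\Xi/x^2+O(x^{-3})$. If $\gamma>1$, we obtain
\[
\bar\mu=-\lim_nx_nR(x_n)=\frac{\Xi}{\gamma-1}.
\]
In particular $\Xi>0$ on $\{\gamma>1\}$.

Finally, suppose that $\gamma=1$ and $\Xi=0$. Then the series in \eqref{orbit} converges, so $R(x_n)=O(1/n)$ and $\bar\mu<\infty$. This contradicts Lemma \ref{lem moments}. Hence $\Xi>0$ on the closure of $\{\gamma>1\}$.
\end{proof}

\section{Speed and escape probability for general stacks}
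\begin{proof}[Proof of Theorem \ref{thm analytic}]
We verify Assumption A for \eqref{phi}, with $d$ the period of $K$ on $\cR$. The class $\cR$ and its cyclic decomposition do not depend on $\zeta$. In this section we return to the coordinate $s$.

The row sums of $B$ are less than $1$. So $N(s)=\sum_ns^nB^nA$ is jointly holomorphic near the closed disc and near any real $\zeta_0$. The matrix $N(1)$ is stochastic, and under it $\cR$ is closed and accessible from every state. For $|s|\le1$, the block of $N(s)$ outside $\cR$ therefore has spectral radius less than $1$.

For $i,j\in\cR$, we have $B^nA(i,j)>0$ if and only if $K^{n+1}(i,j)>0$. We use this in three ways.
\begin{itemize}
\item The block of $N(1)$ on $\cR$ is strictly positive. So $1$ is a simple eigenvalue of $N(1)$, and the other eigenvalues have smaller modulus. Let $\lambda(s)$ be its analytic continuation.
\item Let $|s|\le1$ with $s^d\ne1$, and let $i\in\cR$. Then $|N(s)(i,i)|<N(1)(i,i)$, because the series contains positive coefficients at two indices differing by $d$. By the Perron--Frobenius theorem, $N(s)$ has spectral radius less than $1$.
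\item Let $\omega^d=1$, and let $\chi(i)\in\Z/d\Z$ be the cyclic class of $i$. On $\cR$ we have $N(\omega s)=\bar\omega D^{-1}N(s)D$, where $D=\operatorname{diag}(\omega^{\chi(i)})$. So near $s=\omega$ the leading eigenvalue of $N(s)$ is $\bar\omega\lambda(\bar\omega s)$.
\end{itemize}
Analytic perturbation of simple eigenvalues now gives both expansions in Assumption A. The identity $\phi_k(1)=1$ gives $c_1(1)=1$.

The derivative $\lambda'(1)$ is the long-run ratio of left to right departures, which is $1$ by criticality. It follows that $\lambda''(1)=\lim\Var(\ell_k)/k$. This limit is positive. Indeed, given the states after the successive right steps, the numbers of left steps in between are independent, and within $\cR$ they are nondegenerate. The identities $c_1(1)=\lambda(1)=\lambda'(1)=1$ extend to complex $\zeta$ by analytic continuation.

For a root $\omega\ne1$,
\[
|c_\omega(\omega)|=\lim_k|\phi_k(\omega)|\le\max_i|(N(\omega)\one)(i)|<1 .
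\]
The last inequality holds because, from any state, the number of left steps before the next right step takes both values $0$ and $1$ with positive probability.

Thus Theorem \ref{thm branching} applies, and \eqref{delta} gives $\delta=\gamma+1$. By Lemma \ref{lem reduction}, we may take $\Psi=\Psi_0$ and $\Phi=\delta-2+2\Xi$.
\end{proof}

\section{The three-cookie random walk}
For the HYC walk, the correction $\cK G$ in \eqref{local} contains a single unknown number, and \eqref{kappa} determines it. This is why its speed is rational. For three cookies there are two unknowns, so a second relation is needed. We obtain it by integrating the functional equation against the periodic kernel of Lemma \ref{lem model}.

\begin{proof}[Proof of Theorem \ref{thm three}]
Let $2/3<p<1$, so that $1/3<a<1$ and $\delta=3a>1$. Write $\mu_0=\mu(0)=\esc$ and $\mu_1=\mu(1)$.

\emph{The functional equation.} Put $y=1-s=1/x$. Let $l_n$ and $r_n$ count the left and right steps among the first $n$ departures from a site. Then
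\[
s^{l_n}(1+y)^{r_n-k-1}(1+ay)^{(3-n)^+}
\]
is a martingale. For $0<s\le1$ it is bounded up to the $(k+1)$-st right step. Stopping it there gives
\[
\phi_k=(1+ay)^3(1+y)^{-k-1}+\varepsilon_k,
\]
where $\varepsilon_k$ accounts for the cases in which that step is the first or second departure. Thus $\varepsilon_k=0$ for $k\ge2$, and
\[
\varepsilon_0=p\bigl(1-(1+ay)^2\bigr)-pq(1-y)ay=-ap\bigl((3-p)y+(3p-2)y^2\bigr),\qquad\varepsilon_1=-ap^2y .
\]
So $\Lambda(x)=x+1$, $b=1$ and $c=(1+ay)^3/(1+y)$. The generating function $G$ of $\mu$ satisfies, on all of $\HH$,
\begin{equation}\label{fe3}
x^2G(x)=\frac{(x+a)^3}{x+1}\,G(x+1)+\kappa x+\kappa_2 .
\end{equation}
By \eqref{kappa}, the two constants are
\begin{equation}\label{k12}
\kappa=-ap\bigl((3-p)\mu_0+p\mu_1\bigr)=1-3a,\qquad\kappa_2=-ap(3p-2)\mu_0 .
\end{equation}
Also $\Xi=c_{(2)}+\kappa_2=3a^2-3a+1+\kappa_2$. For $\delta>2$ this gives
\[
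\frac1v=1+\frac{2\Xi}{3a-2}=\frac{3a(2a-1)+2\kappa_2}{3a-2},
\]
which is \eqref{speed3}. This expression for $v$ in terms of $\mu_0$ also appears in \cite{MKL19}. It remains to find $\mu_0$.

\emph{A second relation.} Let
\[
h(x)=\frac{\Gamma(x+a)^3}{\Gamma(x+1)^3},\qquad w(x)=h(x)\,x^2G(x).
\]
Then \eqref{fe3} becomes
\[
w(x)-w(x+1)=h(x)(\kappa x+\kappa_2).
\]
This equation continues $w$ holomorphically to $\re x>-\min(a,1/2)$. Since $|G|\le1$ on $\HH$, the continuation grows at most polynomially in vertical strips. Put $\beta=a/2$. Multiply the equation by $\pi^2/\sin^2\pi x$ and integrate over $\re x=-\beta$. The left side becomes the difference of the integrals of $w\,\pi^2/\sin^2\pi x$ over the lines $\re x=-\beta$ and $\re x=1-\beta$. The only pole between these lines is at $0$. Hence
\begin{equation}\label{barnes}
w'(0)=-\frac1{2\pi i}\int_{\re x=-\beta}h(x)(\kappa x+\kappa_2)\frac{\pi^2\,dx}{\sin^2\pi x}.
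\end{equation}

\emph{The left side of \eqref{barnes}.} Near $x=0$,
\[
h(x)=\Gamma(a)^3\bigl(1+3Hx+O(x^2)\bigr),\qquad G(x+1)=\mu_0+\mu_1x+O(x^2).
\]
By \eqref{fe3},
\[
\frac{w'(0)}{\Gamma(a)^3}=3H(a^3\mu_0+\kappa_2)+(3a^2-a^3)\mu_0+a^3\mu_1+\kappa .
\]
We eliminate $\mu_1$ and $\kappa_2$ by \eqref{k12}. Using $a^2-p(3p-2)=q^2$ and $p-a=q$, we get
\begin{equation}\label{left}
\frac{w'(0)}{\Gamma(a)^3}=a\Bigl(3q^2H+\frac{3aq}{p}\Bigr)\mu_0+\frac{q(3p-1)}{p^2}\,\kappa .
\end{equation}

\emph{The right side of \eqref{barnes}.} By the reflection formula, at $x=-\beta+it$,
\[
h(x)\frac{\pi^2}{\sin^2\pi x}=-|\Gamma(\beta+it)|^6\,\frac{\sin\pi x}{\pi}.
\]
It is here that equal cookie strengths are used. Dropping the terms that are odd in $t$, the right side of \eqref{barnes} equals
\[
-\frac1{2\pi^2}\int_\R|\Gamma(\beta+it)|^6\Bigl((\kappa_2-\beta\kappa)\sin\pi\beta\,\cosh\pi t+\kappa\cos\pi\beta\;t\sinh\pi t\Bigr)dt .
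\]
The de Branges--Wilson integral \cite[Section 3.6]{AAR99} states that, for $\alpha_1,\dots,\alpha_4>0$,
\[
\frac1{2\pi}\int_0^\infty\frac{\prod_{j=1}^4|\Gamma(\alpha_j+it)|^2}{|\Gamma(2it)|^2}\,dt
=\frac{\prod_{j<k}\Gamma(\alpha_j+\alpha_k)}{\Gamma(\alpha_1+\alpha_2+\alpha_3+\alpha_4)} .
\]
Take $\alpha_1=\alpha_2=\alpha_3=\beta$, and either let $\alpha_4\downarrow0$ or put $\alpha_4=1/2$. The factor $|\Gamma(\alpha_4+it)/\Gamma(2it)|^2$ becomes $4\cosh\pi t$ in the first case and $4t\sinh\pi t$ in the second. Therefore
\[
\int_\R|\Gamma(\beta+it)|^6\cosh\pi t\,dt=\pi\Gamma(a)^3\frac{\Gamma(\beta)^3}{\Gamma(3\beta)},\qquad
\int_\R|\Gamma(\beta+it)|^6\,t\sinh\pi t\,dt=\pi\Gamma(a)^3\frac{\Gamma(\beta+\frac12)^3}{\Gamma(3\beta+\frac12)} .
\]
Since $\beta=p-1/2$, we conclude that
\begin{equation}\label{right}
\frac{w'(0)}{\Gamma(a)^3}=-(\kappa_2-\beta\kappa)U-\kappa W .
\end{equation}
Equating \eqref{left} and \eqref{right}, and inserting \eqref{k12}, gives \eqref{esc3} with its denominator cleared. That denominator is analytic in $p$ and equals $1$ at $p=1$, so any zeros are isolated. As $\esc$ is continuous by Theorem \ref{thm analytic}, the proof is complete.
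\end{proof}

\begin{proof}[Proof of Theorem \ref{thm trans}]
By \eqref{speed3}, it suffices to treat $\esc$. Formula \eqref{esc3} continues $\esc$ meromorphically to $\C$. A differential equation that holds on an interval then holds everywhere. Suppose that $\esc$ is differentially algebraic. Then so is
\[
S=\frac1q\Bigl(\frac{(3a-1)(3p-1)}{3ap^2\,\esc}-\frac ap\Bigr).
\]
The function $S$ is what one gets by solving \eqref{esc3} for $H$ with $U$ and $W$ replaced by $0$.

Let $\re a\to+\infty$ with $|\operatorname{Im}a|\le1$. By Stirling's formula, $U$ and $W$ are $O(3^{-3\re a/2})$, while $H=O(\log|a|)$. Hence $S-H$ decays exponentially. By Cauchy's estimates, so do all its derivatives along the real axis. The derivatives of $H$ grow at most polynomially there. So a differential equation for $S$ yields a nonzero polynomial $Q$ for which $Q(a,\psi(a),\dots,\psi^{(n)}(a))$ decays exponentially as $a\to+\infty$. This contradicts Lemma \ref{lem holder}.
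\end{proof}

\begin{proof}[Proof of Corollary \ref{cor generic}]
Fix $n$, and let $y(t)=v(\vec p+t\vec u)$. Consider the monomials in $t,y,y',\dots,y^{(n)}$ of degree at most $n$ in each variable. Let $\mathcal W_n(\vec p,\vec u)$ be their Wronskian at $t=0$. By Theorem \ref{thm analytic}, $\mathcal W_n$ is real-analytic on the connected set $\{\delta>2\}\times\R^M$.

Now take the line of strengths $(p,p,p,\frac12,\dots,\frac12)$. By Theorem \ref{thm trans}, the monomials are linearly independent analytic functions of $t$ on this line. So their Wronskian is nonzero at some point. Translating $t$ preserves the span of the monomials, and hence $\mathcal W_n\not\equiv0$.

The zero set of each $\mathcal W_n$ therefore has measure zero. Outside the union of these sets, $y$ satisfies no algebraic differential equation.
\end{proof}

\section{Appendix}
H\"older \cite{Hol86} proved that $\psi$ is hypertranscendental. His argument also gives the following asymptotic form.

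\begin{lemma}\label{lem holder}
Let $Q\in\C(a)[y_0,\dots,y_n]$. If $Q(a,\psi(a),\dots,\psi^{(n)}(a))=O(a^{-k})$ for every $k$ as $a\to+\infty$, then $Q=0$.
\end{lemma}

\begin{proof}
The polynomials with this property form a vector space $\mathcal I$ over $\C(a)$ that contains no nonzero element of $\C(a)$. Since $\psi(a+1)=\psi(a)+1/a$, the space $\mathcal I$ is preserved by the substitution
\[
\tau:\quad a\mapsto a+1,\qquad y_j\mapsto y_j+(-1)^jj!\,a^{-j-1}.
\]
Order the monomials by degree and then lexicographically. Suppose $\mathcal I\neq0$. Choose a nonzero $Q\in\mathcal I$ with the smallest leading monomial and with leading coefficient $1$. The leading monomial cancels in $\tau Q-Q\in\mathcal I$, so $\tau Q=Q$.

Let $Q_*$ be the part of $Q$ of highest degree. This degree is at least $1$. The coefficients of $Q_*$ are periodic rational functions, so they are constant. Now compare terms of degree one less. Every coefficient of
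\[
\sum_j(-1)^jj!\,a^{-j-1}\,\partial Q_*/\partial y_j
\]
has the form $f(a)-f(a+1)$ with $f$ rational. Some such coefficient is nonzero, and its only pole is at $0$. But if $f(a)-f(a+1)$ has a pole, then it has at least two, as one sees from the leftmost and rightmost poles of $f$ in a coset of $\Z$. This is a contradiction.
\end{proof}

\end{document}
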